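\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{teo}[lm]{Theorem}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\newtheorem{defi}[lm]{Definition}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\title[A direct proof of higher H\"older regularity]{A direct proof of higher H\"older regularity\\ for the fractional $p-$Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the higher H\"older estimate of Brasco, Lindgren and Schikorra for the equation $(-\Delta_p)^s u=f$, with $p\ge 2$, $0<s<1$ and $f\in L^q$. Every exponent $\delta<1$ with $\delta\,(p-1)\le s\,p-N/q$ is reached in one step, by doubling the variables directly for the weak solution. No previous regularity theory is used, and there is no bootstrap or perturbation argument.
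\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview}
Let $2\le p<\infty$ and $0<s<1$. This note concerns local weak solutions of
\begin{equation}\label{PDE}
(-\Delta_p)^s u=f,\qquad f\in L^q_{\rm loc},
\end{equation}
where, with the notation $J_p(t)=|t|^{p-2}\,t$,
\[
(-\Delta_p)^s u\,(x)=2\,\mathrm{P.V.}\int_{\R^N}\frac{J_p(u(x)-u(y))}{|x-y|^{N+s\,p}}\,dy.
\]
Brasco, Lindgren and Schikorra proved in \cite[Theorem 1.4]{BLS} that, for $q\ge 1$ and $q>N/(s\,p)$, solutions are locally H\"older continuous with every exponent smaller than
\[
\Theta=\min\left\{\frac{1}{p-1}\left(s\,p-\frac{N}{q}\right),\,1\right\}.
\]
Our aim is to prove this theorem, together with its scale invariant estimate, by an elementary argument. Apart from calculus and H\"older's inequality, we only need Lebesgue's differentiation theorem.

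\subsection{State of the art}
H\"older continuity with a small exponent is due to Di Castro, Kuusi and Palatucci \cite{DKP}; see also Cozzi \cite{Co}. The proof in \cite{BLS} treats the case $f=0$ by two iterations on difference quotients in Besov spaces. It then passes to $f\in L^q$ through harmonic replacement, compactness and an induction on scales, a step which also uses \cite{DKP}. Difference quotients were later applied to the case $p<2$ in \cite{GL}, and they give larger exponents for $f=0$, see \cite{BDLMS}. Diening and Nowak \cite{DN} built on the homogeneous estimate of \cite{BLS} to obtain sharp results for data in Marcinkiewicz spaces.

The work closest to ours is that of Biswas and Topp \cite{BT}. They adapted to $(-\Delta_p)^s$ the method of Ishii and Lions \cite{IL}, which had been used for other nonlocal equations, for instance in \cite{BCI}. For bounded $f$ and every $p>1$, they reach the exponent $\min\{s\,p/(p-1),1\}$ whenever $s\,p\neq p-1$. The case $s\,p=p-1$ has been studied further by Xiao \cite{Xi}, and parabolic equations by Prasad \cite{Pr}, among others. For the regularity of the gradient we refer to \cite{GJS}.

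To recover the theorem of \cite{BLS} along the lines of \cite{BT}, one needs four ingredients:
\begin{itemize}
\item the continuity of weak solutions, taken from De Giorgi's theory;
\item the fact that continuous weak solutions are viscosity solutions, see \cite{KKL};
\item the Ishii--Lions argument, with a concavity estimate on a cone and a bootstrap on the H\"older exponent;
\item for unbounded $f$, a separate perturbation argument such as that of \cite{BLS}.
\end{itemize}
Here the first, second and fourth ingredients are replaced by a single lemma. The third is carried out only once, and a telescoping identity takes the place of the cone estimate.

\subsection{Main result}
The function spaces and the notion of solution are those of \cite{BLS}, and are recalled in Section \ref{sec:prel}.

\begin{teo}\label{teo:main}
Let $2\le p<\infty$, $0<s<1$, $1\le q\le\infty$, and let $\delta$ satisfy
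\begin{equation}\label{delta}
0<\delta<1,\qquad \delta\,(p-1)\le s\,p-\frac{N}{q}.
\end{equation}
Let $\Omega\subset\R^N$ be open and bounded, $f\in L^q_{\rm loc}(\Omega)$, and let $u\in W^{s,p}_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)\cap L^{p-1}_{s\,p}(\R^N)$ be a local weak solution of \eqref{PDE} in $\Omega$. Then $u\in C^\delta_{\rm loc}(\Omega)$, and for every ball $B_R(x_0)\Subset\Omega$
\begin{equation}\label{estimate}
\begin{split}
[u]_{C^\delta(B_{R/2}(x_0))}\le \frac{C}{R^\delta}\,\Bigg[&\|u\|_{L^\infty(B_R(x_0))}+\left(R^{s\,p}\int_{\R^N\setminus B_R(x_0)}\frac{|u(y)|^{p-1}}{|y-x_0|^{N+s\,p}}\,dy\right)^\frac{1}{p-1}\\
&+\left(R^{s\,p-\frac{N}{q}}\,\|f\|_{L^q(B_R(x_0))}\right)^\frac{1}{p-1}\Bigg],
\end{split}
\end{equation}
with $C=C(N,s,p,\delta)>0$.
\end{teo}

\begin{oss}
Every $0<\delta<\Theta$ satisfies \eqref{delta}, so the statement contains \cite[Theorem 1.4]{BLS} in full. The value $\delta=\Theta$ is admissible too, when $\Theta<1$. This endpoint is not new, see \cite{DN} for $q<\infty$ and \cite{BT} for $q=\infty$, but here it needs no additional work.
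\end{oss}

\subsection{A sketch of the proof}
Take $f=0$ and suppose that $u(x)-u(y)-|x-y|^\delta$ has a positive global maximum at a pair $(x,y)$. Put $h=x-y$ and
\[
H(z)=\big[u(x)-u(y)\big]-\big[u(x+z)-u(y+z)\big].
\]
Translating the pair shows that $H\ge 0$. Since two consecutive increments of step $h$ add up to an increment of step $2\,h$, maximality also gives
\begin{equation}\label{idea}
H(z)+H(z-h)\ge 2\,|h|^\delta-|2\,h|^\delta=(2-2^\delta)\,|h|^\delta.
\end{equation}
Hence, for small $\lambda$, the jumps longer than $\lambda\,|h|$ contribute at least $c\,|h|^{\delta(p-1)-sp}$ to the difference $(-\Delta_p)^su(x)-(-\Delta_p)^su(y)$. On the other hand, $u$ is touched by smooth functions at $x$ and $y$, so the shorter jumps can remove at most $C\,\lambda^{p-sp}\,|h|^{\delta(p-1)-sp}$. This contradicts the equation.

A weak solution is not yet known to be continuous, and $f$ has no pointwise values. We therefore smooth out $|x-y|^\delta$ at the origin and work with \emph{almost} maximum points. Lemma \ref{lm:touch} shows that such a point can be moved to a nearby one, at which the long jumps obey the inequality expected from the equation.

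\begin{oss}[Sources of the ideas]
The doubled function, its localization and the separation of short and long jumps come from \cite{IL,BCI,BT}. Inequality \eqref{idea} is related to an estimate of Xiao \cite{Xi}, who bounds $H(z)+H(z')$ from below for $z$ in a cone and $z'$ a reflection of $z$. Lemma \ref{lm:touch} is a quantitative form of the comparison argument which shows that weak solutions are viscosity solutions \cite{KKL,BT}; the long jumps are moved to the right-hand side as in \cite{Pr}. Looking for a good point near a maximum is in the spirit of Bony's maximum principle \cite{Bo} and of $L^p-$viscosity solutions \cite{CCKS}. The level set argument in its proof is Stampacchia's \cite{St}. No result from these papers is used below.
\end{oss}

\subsection{Plan of the paper}
Section \ref{sec:prel} fixes the notation. The lemma on almost maximum points is in Section \ref{sec:touch}, and Theorem \ref{teo:main} is proved in Section \ref{sec:holder}. Appendix \ref{sec:app} records two elementary facts.

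\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
From now on $p,s,q,\delta$ are as in Theorem \ref{teo:main}. The letters $c,C$ denote positive constants depending only on $N,s,p,\delta$. We write $B_r=B_r(0)$ and
\[
\gamma=s\,p-\delta\,(p-1)\ge 0,\qquad d\mu=\frac{dx\,dy}{|x-y|^{N+s\,p}}.
\]
The space $W^{s,p}(\Omega)$ consists of the $u\in L^p(\Omega)$ with $\iint_{\Omega\times\Omega}|u(x)-u(y)|^p\,d\mu<\infty$. We write $u\in L^{p-1}_{s\,p}(\R^N)$ if $|u|^{p-1}/(1+|x|^{N+s\,p})$ is integrable on $\R^N$.

For $u\in L^\infty(\R^N)$, we call $G$ the set of its Lebesgue points, and at these points $u$ is given its Lebesgue value. The complement of $G$ is negligible.

\subsection{Weak solutions}
\begin{defi}
A function $u\in W^{s,p}_{\rm loc}(\Omega)\cap L^{p-1}_{s\,p}(\R^N)$ is a \emph{local weak solution} of \eqref{PDE} in $\Omega$ if
\[
\iint_{\R^N\times\R^N}J_p(u(x)-u(y))\,\big(\varphi(x)-\varphi(y)\big)\,d\mu=\int_\Omega f\,\varphi\,dx
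\]
for all $\varphi\in W^{s,p}(\Omega)$ with compact support in $\Omega$. Only bounded $\varphi$ will be used.
\end{defi}

Given $\rho>0$, we separate short and long jumps by setting
\begin{align*}
\E_\rho(u,\varphi)&=\iint_{\{|x-y|<\rho\}}J_p(u(x)-u(y))\,\big(\varphi(x)-\varphi(y)\big)\,d\mu,\\
T_\rho u(x)&=2\int_{\{|z|\ge\rho\}}\frac{J_p(u(x)-u(x+z))}{|z|^{N+s\,p}}\,dz.
\end{align*}
Since $J_p$ is odd, the equation can be written as
\begin{equation}\label{split}
\E_\rho(u,\varphi)=\int_\Omega (f-T_\rho u)\,\varphi\,dx.
\end{equation}
On smooth functions, the short jumps have little effect.

\begin{lm}\label{lm:smooth}
Let $g\in C^2(\R^N)$ satisfy $|\nabla g|\le L_1$ and $|D^2g|\le L_2$ in $B_{2\rho}(x_0)$. If $\varphi\in W^{s,p}(B_{2\rho}(x_0))$ vanishes outside $B_\rho(x_0)$, then
\[
|\E_\rho(g,\varphi)|\le C\,L_1^{p-2}\,L_2\,\rho^{p-s\,p}\int|\varphi|\,dx.
\]
\end{lm}
\begin{proof}
The integral $\E_\rho(g,\varphi)$ converges absolutely, by H\"older's inequality. Removing the set $\{|x-y|\le t\}$ and symmetrizing, we get
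\[
\E_\rho(g,\varphi)=\lim_{t\searrow0}\int\varphi(x)\int_{\{t<|z|<\rho\}}\frac{J_p(g(x)-g(x+z))-J_p(g(x-z)-g(x))}{|z|^{N+s\,p}}\,dz\,dx.
\]
The two arguments of $J_p$ are bounded by $L_1\,|z|$ and differ by at most $L_2\,|z|^2$. By \eqref{Jp}, the numerator is at most $(p-1)\,L_1^{p-2}\,L_2\,|z|^p$ in absolute value. Integration in $z$ concludes the proof.
\end{proof}

\section{The equation at almost maximum points}\label{sec:touch}

The next lemma is the only place where a test function is inserted in the equation.

\begin{lm}\label{lm:touch}
There exists $c_0=c_0(N,s,p,\delta)\in(0,1]$ with the following property. Let $u\in L^\infty(\R^N)$ be a local weak solution of \eqref{PDE} in $\Omega$, let $x_0\in G$ and $B_{2\rho}(x_0)\Subset\Omega$. Let $\phi\in C^2(\R^N)$ satisfy $|\nabla\phi|\le L_1$ and $|D^2\phi|\le L_2$ in $B_{2\rho}(x_0)$. Suppose that, for some $0<\kappa\le\min\{L_1\,\rho,\,L_2\,\rho^2\}$,
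\begin{gather}
u-\phi\le (u-\phi)(x_0)+\kappa\quad\mbox{ on } G,\label{almost}\\
\rho^{s\,p-\frac{N}{q}}\,\|f\|_{L^q(B_\rho(x_0))}\le c_0\,\kappa^{p-1}.\label{smallf}
\end{gather}
Then there is a point $x_1\in G\cap B_\rho(x_0)$ such that
\[
(u-\phi)(x_1)\ge (u-\phi)(x_0)-\kappa\qquad\mbox{ and }\qquad T_\rho u(x_1)\le C\,L_1^{p-2}\,L_2\,\rho^{p-s\,p}.
\]
\end{lm}

\begin{proof}
We add a constant to $\phi$ so that $\phi(x_0)=u(x_0)$, and define
\[
g(x)=\phi(x)-\kappa+8\,\kappa\,\frac{|x-x_0|^2}{\rho^2},\qquad v=u-g,\qquad A_k=\{x\in G:\,v(x)>k\}.
\]
We have $v(x_0)=\kappa$. By \eqref{almost}, $v\le2\,\kappa$ on $G$ and $A_0\subset B_{\rho/2}(x_0)$. Moreover $u-\phi>-\kappa$ on $A_0$. Since $|\nabla g|\le 33\,L_1$ and $|D^2g|\le17\,L_2$ in $B_{2\rho}(x_0)$, Lemma \ref{lm:smooth} gives
\[
|\E_\rho(g,\varphi)|\le\Gamma\int|\varphi|\,dx,\qquad\mbox{ with }\ \Gamma=C\,L_1^{p-2}\,L_2\,\rho^{p-s\,p}.
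\]
It is enough to find $x_1\in A_0$ with $T_\rho u(x_1)\le\Gamma$. Assume instead that $T_\rho u>\Gamma$ on all of $A_0$.

\vskip.2cm\noindent
{\bf Step 1: Testing the equation.}
Let $k\ge0$ be such that $|A_k|>0$. The function $\varphi=(v-k)_+$ is admissible in \eqref{split}, and $0\le\varphi\le2\,\kappa\,1_{A_k}$ almost everywhere. Thus
\[
\E_\rho(u,\varphi)-\E_\rho(g,\varphi)\le\int(f-T_\rho u+\Gamma)\,\varphi\,dx\le 2\,\kappa\,\|f\|_{L^q(B_\rho(x_0))}\,|A_k|^{1-\frac1q}.
\]
The difference $\varphi(x)-\varphi(y)$ lies between $0$ and $v(x)-v(y)$. Hence, by \eqref{Jp}, the left-hand side is at least
\[
2^{2-p}\iint_{\{|x-y|<\rho\}}|\varphi(x)-\varphi(y)|^p\,d\mu.
\]
Define $t$ by $|B_t|=2\,|A_k|$, and note that $t\le\rho$. We keep only the pairs with $x\in A_k$ and $y\in B_t(x)\setminus A_k$. For these $\varphi(y)=0$ almost everywhere, and $|B_t(x)\setminus A_k|\ge|A_k|$. So the double integral is at least $|A_k|\,t^{-N-s\,p}\int\varphi^p\,dx$. It follows that, for every $\ell>k$,
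\begin{equation}\label{levels}
(\ell-k)^p\,|A_\ell|\le\int\varphi^p\,dx\le C\,\kappa\,\|f\|_{L^q(B_\rho(x_0))}\,|A_k|^{1+\frac{s\,p}{N}-\frac1q}.
\end{equation}
This is trivially true also when $|A_k|=0$.

\vskip.2cm\noindent
{\bf Step 2: Conclusion.}
Set
\[
k_j=(1-2^{-j})\,\frac{\kappa}{2},\qquad Y_j=\frac{|A_{k_j}|}{\rho^N}\le1,\qquad \beta=\frac{\delta\,(p-1)}{N}\le\frac{s\,p}{N}-\frac1q.
\]
From \eqref{levels} and \eqref{smallf} we obtain $Y_{j+1}\le C\,c_0\,2^{j\,p}\,Y_j^{1+\beta}$. We choose $c_0$ so that $C\,c_0\le2^{-p/\beta}$. Then $Y_j\le2^{-j\,p/\beta}$ by induction, and therefore $v\le\kappa/2$ almost everywhere. This is impossible, because $x_0$ is a Lebesgue point of $v$ and $v(x_0)=\kappa$.
\end{proof}

\section{Higher H\"older regularity}\label{sec:holder}

We first treat small solutions at unit scale.

\begin{prop}\label{prop:unit}
There exists $\tau=\tau(N,s,p,\delta)>0$ such that, if $u$ is a local weak solution of \eqref{PDE} in $B_{3/4}$ with
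\[
\|u\|_{L^\infty(\R^N)}\le\tau\qquad\mbox{ and }\qquad\|f\|_{L^q(B_{3/4})}\le\tau^{p-1},
\]
then $|u(x)-u(y)|\le|x-y|^\delta$ for all $x,y\in G\cap B_{1/2}$.
\end{prop}

\begin{proof}
We take $\tau=c_0\,\lambda^p$, where $c_0$ is given by Lemma \ref{lm:touch} and $\lambda\in(0,1/8)$ will be chosen in terms of $N,s,p,\delta$. Fix a smooth function $\psi$ on $\R^N$ with
\[
0\le\psi\le2\,\tau,\qquad\psi=0\ \mbox{ in }B_{1/2},\qquad\psi=2\,\tau\ \mbox{ outside }B_{5/8},\qquad|\nabla\psi|+|D^2\psi|\le C\,\tau.
\]
For $\varepsilon>0$, let $\langle z\rangle=(\varepsilon^2+|z|^2)^{1/2}$ and $\omega(z)=\langle z\rangle^\delta$. The properties of these functions that we need are listed in Lemma \ref{lm:omega}. We set
\[
\Phi(x,y)=u(x)-u(y)-\omega(x-y)-\psi(x),\qquad m=\sup_{G\times G}\Phi\le 2\,\tau.
\]
If $m\le0$ for every $\varepsilon$, the claim follows by letting $\varepsilon\searrow0$. We thus suppose that $m>0$ for some $\varepsilon$, and derive a contradiction. The constants $c,C$ below depend neither on $\lambda$ nor on $\varepsilon$.

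\vskip.2cm\noindent
{\bf Step 1: Choice of two points.}
Pick $x_0,y_0\in G$ with $\Phi(x_0,y_0)>\max\{0,\,m-\lambda^p\,\varepsilon^\delta\}$, and put
\[
r=\langle x_0-y_0\rangle\ge\varepsilon,\qquad\rho=\lambda\,r,\qquad\kappa=\lambda^p\,r^\delta.
\]
Then $\Phi(x_0,y_0)\ge m-\kappa$ and $r^\delta+\psi(x_0)<2\,\tau<1/32$. In particular $x_0\in B_{5/8}$ and $r<1/32$, so the balls $B_{2\rho}(x_0)$ and $B_{2\rho}(y_0)$ are compactly contained in $B_{3/4}$.

We shall use Lemma \ref{lm:touch} twice, with
\[
L_1=C\,r^{\delta-1},\qquad L_2=C\,r^{\delta-2},\qquad C\ge2.
\]
Since $p\ge2$, we have $2\,\kappa\le\min\{L_1\,\rho,\,L_2\,\rho^2\}$. Condition \eqref{smallf} holds because, by \eqref{delta},
\[
\rho^{s\,p-\frac{N}{q}}\,\|f\|_{L^q(B_{3/4})}\le r^{\delta\,(p-1)}\,\tau^{p-1}\le c_0\,\kappa^{p-1}.
\]
First we apply the lemma to $u$ at $x_0$, with $\phi=\omega(\,\cdot-y_0)+\psi$. This gives $x_1\in G\cap B_\rho(x_0)$ with $\Phi(x_1,y_0)\ge m-2\,\kappa$. Then we apply it to $-u$ at $y_0$, with $\phi=\omega(x_1-\cdot\,)$ and with $2\,\kappa$ in place of $\kappa$. This gives $y_1\in G\cap B_\rho(y_0)$. In both cases the argument of $\omega$ stays within distance $3\,\rho<r/2$ of $x_0-y_0$, so the bounds on $\nabla\phi$ and $D^2\phi$ follow from Lemma \ref{lm:omega}.

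Writing $h=x_1-y_1$, we have obtained
\begin{equation}\label{pair}
\Phi(x_1,y_1)\ge m-4\,\kappa,\qquad \frac r2\le\langle h\rangle\le2\,r,
\end{equation}
and
\begin{equation}\label{upper}
T_\rho u(x_1)-T_\rho u(y_1)\le C\,L_1^{p-2}\,L_2\,\rho^{p-s\,p}= C\,\lambda^{p-s\,p}\,r^{-\gamma}.
\end{equation}
The equation will not be used again. We show that \eqref{pair} and \eqref{upper} are incompatible.

\vskip.2cm\noindent
{\bf Step 2: Consequences of almost maximality.}
Let
\[
a(z)=u(x_1)-u(x_1+z),\qquad b(z)=u(y_1)-u(y_1+z),\qquad H=a-b,
\]
so that
\begin{equation}\label{difference}
T_\rho u(x_1)-T_\rho u(y_1)=2\int_{\{|z|\ge\rho\}}\frac{J_p(a(z))-J_p(b(z))}{|z|^{N+s\,p}}\,dz.
\end{equation}
All errors will be measured by $e(z)=4\,\kappa+|\psi(x_1+z)-\psi(x_1)|$. Since $\tau\le\lambda^p$,
\begin{equation}\label{error}
e(z)\le C\,\lambda^p\,\big(r^\delta+\min\{|z|,1\}\big)\le C\,\lambda^p\,\big(r^\delta+|z|^\delta\big).
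\end{equation}
For almost every $z$, the points $x_1+z$, $y_1+z$ and $y_1+z-h$ belong to $G$. By \eqref{pair}, the values of $\Phi$ at $(x_1+z,y_1)$, $(x_1,y_1+z)$ and $(x_1+z,y_1+z)$ do not exceed $\Phi(x_1,y_1)+4\,\kappa$. As $|\omega(h\pm z)-\omega(h)|\le|z|^\delta$, this gives, respectively,
\begin{equation}\label{three}
a(z)\ge-|z|^\delta-e(z),\qquad b(z)\le|z|^\delta+e(z),\qquad H(z)\ge-e(z).
\end{equation}
Finally, we use that $x_1+z-h=y_1+z$ and $\Phi(x_1+z,y_1+z-h)\le m$ to get
\begin{equation}\label{telescope}
\begin{split}
H(z)+H(z-h)&=2\,\big[u(x_1)-u(y_1)\big]-\big[u(x_1+z)-u(y_1+z-h)\big]\\
&\ge2\,\big[m-4\,\kappa+\omega(h)+\psi(x_1)\big]-\big[m+\omega(2\,h)+\psi(x_1+z)\big]\\
&\ge(2-2^\delta)\,\omega(h)-2\,e(z).
\end{split}
\end{equation}
In the last line we used $m>0$, $\psi\ge0$ and $\omega(2\,h)\le2^\delta\,\omega(h)$.

\vskip.2cm\noindent
{\bf Step 3: The negative part of \eqref{difference}.}
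For $|z|\ge\rho$ we have $\lambda^p\,r^\delta\le|z|^\delta$, hence $e(z)\le C\,|z|^\delta$. If in addition $a(z)<b(z)$, then \eqref{three} yields
\[
-C\,|z|^\delta\le a(z)<b(z)\le C\,|z|^\delta\qquad\mbox{ and }\qquad b(z)-a(z)\le e(z).
\]
By \eqref{Jp}, we get $J_p(b(z))-J_p(a(z))\le C\,|z|^{\delta\,(p-2)}\,e(z)$. Observe that $s\,p-\delta\,(p-2)=\delta+\gamma$, and that $\min\{|z|,1\}\,|z|^{-N-\delta}$ is integrable on $\R^N$. Thus \eqref{error} gives
\begin{equation}\label{negative}
\begin{split}
\int_{\{|z|\ge\rho\}}\frac{\big(J_p(b)-J_p(a)\big)_+}{|z|^{N+s\,p}}\,dz&\le C\,\lambda^p\,\rho^{-\gamma}\int_{\{|z|\ge\rho\}}\frac{r^\delta+\min\{|z|,1\}}{|z|^{N+\delta}}\,dz\\
&\le C\,\lambda^{p-\gamma-\delta}\,r^{-\gamma}\le C\,\lambda^{p-s\,p}\,r^{-\gamma}.
\end{split}
\end{equation}

\vskip.2cm\noindent
{\bf Step 4: The positive part of \eqref{difference}.}
Let $U=B_{4r}\setminus B_{3r}$ and $c_1=(2-2^\delta)/8>0$. By \eqref{error}, we have $e\le c_1\,r^\delta$ on $U$ if $\lambda$ is small. Since $\omega(h)\ge r^\delta/2$, from \eqref{telescope} we get
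\[
H(z)+H(z-h)\ge2\,c_1\,r^\delta\qquad\mbox{ for almost every }z\in U.
\]
Recall that $|h|\le2\,r$. Hence, for almost every $z\in U$, either $z$ or $z-h$ belongs to
\[
S=\big\{\xi\in B_{6r}\setminus B_r:\,H(\xi)\ge c_1\,r^\delta\big\}.
\]
Therefore $|S|\ge|U|/2=c\,r^N$, and \eqref{Jp} gives
\begin{equation}\label{positive}
\int_{\{|z|\ge\rho\}}\frac{\big(J_p(a)-J_p(b)\big)_+}{|z|^{N+s\,p}}\,dz\ge\frac{2^{2-p}\,(c_1\,r^\delta)^{p-1}\,|S|}{(6\,r)^{N+s\,p}}\ge c\,r^{-\gamma}.
\end{equation}

\vskip.2cm\noindent
{\bf Step 5: Conclusion.}
We insert \eqref{negative} and \eqref{positive} in \eqref{difference} and compare with \eqref{upper}. The factor $r^{-\gamma}$ cancels, and we are left with $c\le C\,\lambda^{p-s\,p}$. Since $s<1$, this is false for $\lambda=\lambda(N,s,p,\delta)$ small enough.
\end{proof}

The general statement follows by truncation and scaling.

\begin{proof}[Proof of Theorem \ref{teo:main}]
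The function $u(x_0+R\,x)$ solves the equation with right-hand side $R^{s\,p}\,f(x_0+R\,x)$, so we may assume $x_0=0$ and $R=1$. Let $M$ be the quantity in square brackets in \eqref{estimate}. We may assume $M>0$.

Set $\widetilde u=u\,1_{B_1}$. If $\varphi$ is supported in $B_{3/4}$, then $\E_{1/4}(\widetilde u,\varphi)=\E_{1/4}(u,\varphi)$. By \eqref{split}, $\widetilde u$ is a local weak solution in $B_{3/4}$ with right-hand side
\[
\widetilde f=f-T_{1/4}u+T_{1/4}\widetilde u.
\]
For $x\in B_{3/4}$ and $y\notin B_1$ we have $|x-y|\ge|y|/4$. Hence $|T_{1/4}u|+|T_{1/4}\widetilde u|\le C\,M^{p-1}$ almost everywhere in $B_{3/4}$. Consequently, for some $C_1=C_1(N,s,p)\ge1$,
\[
\|\widetilde u\|_{L^\infty(\R^N)}\le M\qquad\mbox{ and }\qquad\|\widetilde f\|_{L^q(B_{3/4})}\le(C_1\,M)^{p-1}.
\]
As the operator is homogeneous of degree $p-1$, Proposition \ref{prop:unit} applies to $\tau\,\widetilde u/(C_1\,M)$. It gives
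\[
|u(x)-u(y)|\le\frac{C_1}{\tau}\,M\,|x-y|^\delta
\]
for all Lebesgue points $x,y\in B_{1/2}$. Thus $u$ has a continuous representative in $B_{1/2}$, which satisfies \eqref{estimate}.
\end{proof}

\appendix
\section{Pointwise inequalities}\label{sec:app}

\begin{lm}
For $p\ge2$ and real numbers $a\ge b$,
\begin{equation}\label{Jp}
2^{2-p}\,(a-b)^{p-1}\le J_p(a)-J_p(b)\le(p-1)\,\max\{|a|,|b|\}^{p-2}\,(a-b).
\end{equation}
\end{lm}
\begin{proof}
We have $J_p(a)-J_p(b)=(p-1)\int_b^a|t|^{p-2}\,dt$, which gives the upper bound. Among intervals of length $a-b$, the integral is smallest on the one centered at the origin. This gives the lower bound.
\end{proof}

\begin{lm}\label{lm:omega}
Let $\varepsilon>0$, $0<\delta<1$, $\langle z\rangle=(\varepsilon^2+|z|^2)^{1/2}$ and $\omega(z)=\langle z\rangle^\delta$. Then $z\mapsto\langle z\rangle$ is $1-$Lipschitz, and
\[
|\omega(z)-\omega(\xi)|\le|z-\xi|^\delta,\qquad\omega(2\,z)\le2^\delta\,\omega(z),\qquad|\nabla\omega(z)|\le\langle z\rangle^{\delta-1},\qquad|D^2\omega(z)|\le\langle z\rangle^{\delta-2},
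\]
where $|D^2\omega|$ is the operator norm.
\end{lm}
\begin{proof}
The number $\langle z\rangle$ is the Euclidean norm of $(\varepsilon,z)\in\R^{N+1}$. So it is $1-$Lipschitz in $z$, and $\langle2\,z\rangle\le2\,\langle z\rangle$. Together with the subadditivity of $t\mapsto t^\delta$, this proves the first two inequalities. The other two follow from
\[
\nabla\omega(z)=\delta\,\langle z\rangle^{\delta-2}\,z,\qquad D^2\omega(z)=\delta\,\langle z\rangle^{\delta-2}\left(\mathrm{Id}-(2-\delta)\,\frac{z\otimes z}{\langle z\rangle^2}\right).\qedhere
\]
\end{proof}

\end{document}
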